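\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\ndQ}{\mathbb{Q}}
\newcommand{\fK}{\Bbbk}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bq}{\mathfrak{q}}
\newcommand{\ot}{\otimes}
\newcommand{\YD}{{}^H_H\mathcal{YD}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Undecidable problems for Nichols algebras]{Undecidable problems for Nichols algebras and their left coideal subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm determines the defining relations of a Nichols algebra. Every recursively enumerable set is the set of degrees, in one fixed generator, of the defining relations of a Nichols algebra of diagonal type with rational braiding matrix. It is undecidable whether such an algebra is free, quadratic or finitely presented. It is also undecidable whether a left coideal subalgebra generated in degree one can be enlarged without changing its degree one part. Finally, for a suitable quantum Kac-Moody algebra it is undecidable whether two complementary left coideal subalgebras generated in degree one factorize the Nichols algebra.
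\end{abstract}

\maketitle

\section*{Introduction}

Each homogeneous component of a Nichols algebra $\B(V)$ can be computed by linear algebra, but two basic questions involve all degrees at once. The first asks for the defining relations of $\B(V)$ (see e.g. \cite{And}). The second asks for its left coideal subalgebras, and in particular whether such a subalgebra is determined by its degree one part. For diagonal type with a finite root system, the relations are given in \cite{Ang} and the multigraded coideal subalgebras in \cite{HS13}. Outside this class the answers often come from a search. Heckenberger and Sch\"afer \cite{HSch} classified the Yetter-Drinfeld modules over groups, with homogeneous components of dimension at most one, for which all graded left coideal subalgebras of $\B(V)$ are generated in degree one. Several of their cases rest on extensions found by computer in degrees $7$ and $11$. The Nichols algebra of the transpositions of $\mathbb{S}_6$, which is infinite-dimensional by \cite{AAHLRV}, has a relation of degree $14$ that does not follow from the quadratic ones \cite{Z}. A search of this kind is a decision procedure only if one knows in advance where to stop.

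We prove that in general there is no computable place to stop (see Theorem~\ref{thm:main} and Corollary~\ref{cor:bound}). Freeness, quadraticity and finite presentability are undecidable for Nichols algebras of diagonal type whose braiding matrix has positive rational entries. In fact the degrees of the defining relations can encode any recursively enumerable set. The existence of an extension of a given left coideal subalgebra generated in degree one, which is the question studied in \cite[Section~2]{HSch}, is undecidable as well. So is the surjectivity of the multiplication map for two complementary such subalgebras, which is the test used in \cite[Corollary~2.13]{HSch} and is studied for Fomin-Kirillov algebras in \cite{BLM}. The last statement holds already for Nichols algebras defined by quantum Serre relations. Our examples have infinite groups of group-like elements, and we prove nothing about finite groups or about finite-dimensionality (see Remark~\ref{rema:limits}).

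All proofs are reductions from Hilbert's tenth problem \cite{D,M}, which Anick \cite{Ani} applied to Hilbert series of general graded algebras. The closest earlier work on Nichols algebras is the freeness criterion of Heckenberger and Zheng \cite{HZ}, who also relate freeness to a quadratic Diophantine equation in a family of examples. It builds on computations with cyclic permutations of words in \cite{DKKT} and \cite{FG}, and we use the same device. For freeness alone one could combine \cite{HZ} with our Lemma~\ref{le:encode}. The other statements need three further ingredients: an estimate for the relations above the first one, a non-split deformation in the spirit of the Jantzen filtration which turns a relation into an extension, and a way to read off a system of quadratic equations from a single Weyl group orbit.

In Section~\ref{se:one} we count the relations in which one generator occurs exactly once. In Section~\ref{se:dioph} we attach a Nichols algebra to a Diophantine equation and show that its relations detect every solution. In Section~\ref{se:ext} we convert these relations into extensions of a left coideal subalgebra. Section~\ref{se:prod} treats products of left coideal subalgebras for quantum Kac-Moody algebras. In Section~\ref{se:main} we combine the results.

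\section{Preliminaries}

Let $\fK$ be a field of characteristic zero. For general facts on Nichols algebras we refer to \cite{HS20}. Let $H$ be a Hopf algebra with bijective antipode, let $V\in\YD$ be finite-dimensional with braiding $c$, and write $\B(V)=T(V)/J(V)$. The ideal $J(V)$ is a graded Hopf ideal in degrees at least two. Its components of degree less than $n$ generate a Hopf ideal, and modulo this ideal the elements of $J(V)(n)$ are primitive. The antipode $S$ and the multiplication $\mu$ of $T(V)$ satisfy
\begin{equation}\label{eq:S2}
S^2\mu=\mu(S^2\ot S^2)c^2,
\end{equation}
and $S^2$ fixes every primitive element.

Let $W\subseteq V$ be an $H$-subcomodule. Let $\langle W\rangle\subseteq\B(V)$ be the subalgebra generated by $W$, and let $\widehat W$ be the kernel of $(\id\ot p)\Delta$, where $p:\B(V)\to V\to V/W$ is the projection. By \cite[Corollary~2.5, Proposition~2.10]{HSch}, $\langle W\rangle$ is the smallest and $\widehat W$ is the largest left coideal subalgebra with degree one part $W$ in the category of $\ndN_0$-graded $H$-comodules. We call $\langle W\rangle$ \textbf{extendable} if $\langle W\rangle\ne\widehat W$. For pointed $H$ this means that $\langle W\rangle$ has an extension of degree at least two in the sense of \cite[Definition~2.2]{HSch}.

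Let $I$ be a finite set and $(\alpha_i)_{i\in I}$ the standard basis of $\ndZ^I$. We order $\ndZ^I$ componentwise and put $|m|=\sum_i m_i$. Let $\bq=(q_{ij})_{i,j\in I}$ be a matrix over $\fK^\times$ and $\chi$ the bicharacter of $\ndZ^I$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$. Let $G$ be the free abelian group on $(g_i)_{i\in I}$, and $g_m=\prod_i g_i^{m_i}$. The Yetter-Drinfeld module $V=V(\bq)$ over $\fK G$ has a basis $(x_i)_{i\in I}$ with
\[\delta(x_i)=g_i\ot x_i,\qquad g_i\cdot x_j=q_{ij}x_j.\]
The algebra $T(V)$ is $\ndN_0^I$-graded with $\deg x_i=\alpha_i$. Its skew derivations $\partial_i$ are defined by $\partial_i(x_j)=\delta_{ij}$ and
\begin{equation}\label{eq:der}
\partial_i(uv)=u\,\partial_i(v)+\partial_i(u)(g_i\cdot v).
\end{equation}
A homogeneous element $u$ of positive degree lies in $J(V)$ if and only if $\partial_i(u)\in J(V)$ for all $i$.

\begin{defi}
Let $R(V)=J(V)/(VJ(V)+J(V)V)$. We call $m\in\ndN_0^I$ a \textbf{relation degree} if $R(V)_m\neq0$. We call $m$ \textbf{resonant} if $|m|\ge2$ and
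\[\kappa(m):=\chi(m,m)\prod_{i\in I}q_{ii}^{-m_i}=1.\]
\end{defi}

Thus the relation degrees are the degrees which occur in any minimal set of homogeneous defining relations of $\B(V)$. The next two lemmas are well known.

\begin{lem}\label{le:res}
Every relation degree is resonant.
\end{lem}

\begin{proof}
We have $\kappa(\alpha_i)=1$ and $\kappa(m+n)=\kappa(m)\kappa(n)\chi(m,n)\chi(n,m)$. Hence $S^2$ acts on $T(V)_m$ as $\kappa(m)$ by Equation~\eqref{eq:S2}. A non-zero element of $R(V)_m$ is a non-zero primitive element of a quotient Hopf algebra of $T(V)$, and so it is fixed by $S^2$.
\end{proof}

\begin{lem}\label{le:sep}
Assume that $J(V)=0$, and let $w$ be a word of length $n$ in the $x_i$. Then some linear combination of $n$-fold composites of the $\partial_i$ maps $w$ to $1$ and all other words of length at most $n$ to $0$.
\end{lem}

\begin{proof}
These composites vanish on shorter words. They have no common non-zero zero in $T(V)(n)$, so they span its dual space.
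\end{proof}

\section{Relations containing one generator exactly once}\label{se:one}

In this section let $V=V(\bq)$, and assume that there are distinct indices $0,*\in I$ such that
\begin{equation}\label{eq:ass}
m_0=m_*=1\quad\text{for all resonant }m.
\end{equation}
Let $y=x_*$, let $I_0=I\setminus\{*\}$, and let $U$ be the span of the $x_i$ with $i\in I_0$. By Lemma~\ref{le:res}, $J(V)$ is generated by elements of degree one in $y$. In particular $J(U)=0$. For $\beta\in\ndN_0^{I_0}$ let
\[r(\beta)=\dim R(V)_{\alpha_*+\beta},\qquad M(\beta)=\dim T(U)_\beta .\]

For $i\in I_0$ put $\zeta_i=q_{i*}q_{*i}$, and define operators on $T(V)$ and on $T(U)$, respectively, by
\begin{equation}\label{eq:D}
(\ad x_i)(u)=x_iu-(g_i\cdot u)x_i,\qquad D_i(w)=x_iw-\zeta_i(g_i\cdot w)x_i.
\end{equation}
They extend to representations $\ad$ and $D$ of the free algebra $T(U)$. Let
\[L=D(T(U))(1)\subseteq T(U),\qquad N=\{u\in T(U)\mid D(u)(1)=0\}.\]
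Then $N$ is a left ideal and $L\cong T(U)/N$.

\begin{lem}\label{le:N}
The degree one part of $J(V)$ with respect to $y$ is $(\ad N)(y)\,T(U)$. Moreover, $r(\beta)=\dim (N/UN)_\beta$ for all $\beta$.
\end{lem}

\begin{proof}
For a word $u$, the element $(\ad u)(y)$ is $uy$ plus a combination of words in which fewer letters precede $y$. Hence the elements
\begin{equation}\label{eq:basis}
(\ad u_1)(y)\cdots(\ad u_s)(y)\,v,
\end{equation}
where $s\ge0$ and $u_1,\dots,u_s,v$ are words in the generators of $T(U)$, form a basis of $T(V)$. By Equation~\eqref{eq:der} and induction on the length of $u$,
\[\partial_j\big((\ad u)(y)\big)=0\quad(j\in I_0),\qquad \partial_*\big((\ad u)(y)\big)=D(u)(1).\]
Therefore $(\ad u)(y)\in J(V)$ if and only if $u\in N$.

Suppose that $\sum_v(\ad u_v)(y)v\in J(V)$, where $v$ runs over words and $u_v\in T(U)$. The $\partial_j$ with $j\in I_0$ act on the factors $v$ only. Applying Lemma~\ref{le:sep} to $U$, and descending on the length of $v$, we obtain $(\ad u_v)(y)\in J(V)$ for all $v$. This proves the first claim. Modulo right multiples by $U$, left multiplication by $x_i$ agrees with $\ad x_i$. Since $J(U)=0$, the second claim follows.
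\end{proof}

\begin{prop}\label{prop:count}
\begin{enumerate}
\item If $\alpha_*+\beta$ is resonant, then
\[\frac{M(\beta)}{|\beta|}-\sum_{\gamma<\beta}r(\gamma)M(\beta-\gamma)\ \le\ r(\beta)\ \le\ \frac{M(\beta)}{|\beta|}.\]
In particular, every minimal resonant degree is a relation degree.
\item The $\ndN_0^I$-graded Hilbert series of $\B(V)$ is
\[\Big(1-\sum_{i\in I}t_i+t_*\sum_\beta r(\beta)t^\beta\Big)^{-1}.\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Identify $(U\ot T(U))_\beta$ with $T(U)_\beta$. Then the map $x_i\ot w\mapsto D_i(w)$ becomes $\id-\rho$, where
\[\rho(x_iw)=\zeta_i\,\chi(\alpha_i,\beta-\alpha_i)\,wx_i .\]
In $|\beta|$ steps each letter is moved once, and hence
\[\rho^{|\beta|}=\zeta^\beta\kappa(\beta)\,\id=\kappa(\alpha_*+\beta)\,\id=\id.\]
Since $\beta_0=1$, cyclic rotation acts freely on the words of degree $\beta$. Each orbit contributes one dimension to $\ker(\id-\rho)$, so this kernel has dimension $M(\beta)/|\beta|$.

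The kernel of the map $U\ot T(U)/N\to T(U)/N$ given by multiplication is $N/UN$. By Lemma~\ref{le:N} we get
\[r(\beta)=\dim\big(\ker(\id-\rho)\cap(U\ot L)_\beta\big).\]
This gives the upper bound. The codimension of $(U\ot L)_\beta$ in $T(U)_\beta$ is $\dim(UN)_\beta$. The left ideal $N$ has a generating set with $r(\gamma)$ elements in each degree $\gamma$. Hence $\dim(UN)_\beta\le\sum_{\gamma<\beta}r(\gamma)M(\beta-\gamma)$, which gives the lower bound.

(2) By the basis \eqref{eq:basis}, $T(V)=T(Z)\ot T(U)$ with $Z=(\ad T(U))(y)$. The ideal of $T(Z)$ generated by $(\ad N)(y)$ is stable under all $\ad x_i$. Its product with $T(U)$ is therefore an ideal of $T(V)$, and it equals $J(V)$ by Lemma~\ref{le:N}. Thus $\B(V)\cong T\big(Z/(\ad N)(y)\big)\ot T(U)$ as graded vector spaces. Since $UN\cong U\ot N$, the Hilbert series of $N$ is $\sum_\beta r(\beta)t^\beta/(1-\sum_{i\in I_0}t_i)$. The formula follows.
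\end{proof}

\section{The Nichols algebra of a Diophantine equation}\label{se:dioph}

We first prescribe the resonant degrees. Then we arrange that the lower bound in Proposition~\ref{prop:count}~(1) is positive sufficiently often.

\begin{lem}\label{le:encode}
Let $F_1,\dots,F_s\in\ndZ[z_1,\dots,z_n]$ have degree at most two, and let $I=\{0,\dots,n,0',\dots,n'\}$. One can compute a matrix $\bq\in\ndQ_{>0}^{I\times I}$ whose resonant degrees are precisely the $m$ with
\[m_0=m_{0'}=1,\qquad m_i=m_{i'}=a_i\quad(1\le i\le n),\]
where $a\in\ndN_0^n$ is a common zero of $F_1,\dots,F_s$.
\end{lem}

\begin{proof}
Call a polynomial in $(m_i)_{i\in I}$ admissible if it is an integer combination of the $m_i(m_i-1)$ and the $m_im_j$ with $i\ne j$. Fix a total order on $I$. Let $E_1,\dots,E_h$ be admissible, say
\[E_l=\sum_ie^l_{ii}m_i(m_i-1)+\sum_{i<j}e^l_{ij}m_im_j,\]
and let $p_1,\dots,p_h$ be distinct primes. Put $q_{ij}=\prod_lp_l^{e^l_{ij}}$ for $i\le j$ and $q_{ij}=1$ for $i>j$. Then $\kappa(m)=\prod_lp_l^{E_l(m)}$. So it suffices to describe the required set by admissible equations on the set of all $m$ with $|m|\ge2$.

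The polynomials $(|m|-1)(m_i-m_{i'})$ with $0\le i\le n$ are admissible. They force $m_i=m_{i'}$, and we denote this number by $z_i$. Then
\[z_iz_j=m_im_{j'},\qquad z_i=m_im_{i'}-m_i(m_i-1).\]
Hence every integer polynomial in $z_0,\dots,z_n$ of degree at most two without constant term is represented by an admissible one. We impose $z_0z_i=z_i$ for $0\le i\le n$. Since $m\ne0$, this means $z_0=1$. Finally we impose the equations $F_l=0$, with their constant terms multiplied by $z_0$.
\end{proof}

Let $f\in\ndZ[z_1,\dots,z_k]$. We introduce a new variable for each monomial of degree between $2$ and $\deg f$. This turns $f=0$ into a system of degree at most two whose solutions in $\ndN_0$ correspond bijectively to those of $f=0$. We add three more variables $z_\circ,z_u,z_v$ and the equations
\[z_\circ=1,\qquad z_u^2-2z_v^2=1.\]
Let $\bq_f$ be the matrix which Lemma~\ref{le:encode} attaches to this system, and let $V_f=V(\bq_f)$. Its dimension depends only on $k$ and $\deg f$. Condition \eqref{eq:ass} holds with $*=0'$.

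The solutions of the Pell equation in $\ndN_0^2$ are the pairs $(u_j,v_j)$ with $u_j+v_j\sqrt2=(3+2\sqrt2)^j$, $j\ge0$. The numbers $s_j=u_j+v_j$ satisfy $s_{j+1}=5u_j+7v_j$, and hence
\begin{equation}\label{eq:pell}
5s_j\le s_{j+1}\le7s_j .
\end{equation}
So the resonant degrees of $V_f$ are indexed by a zero $a\in\ndN_0^k$ of $f$ and an integer $j\ge0$. We write them as $\alpha_*+\beta(a,j)$. Then $|\beta(a,j)|=c(a)+2s_j$, where $c(a)$ counts the letters with index different from $u,u',v,v'$.

\begin{thm}\label{thm:rel}
Let $f\in\ndZ[z_1,\dots,z_k]$ and $a\in\ndN_0^k$.
\begin{enumerate}
\item If $f(a)\ne0$, then no relation degree $m$ of $\B(V_f)$ satisfies $(m_1,\dots,m_k)=a$.
\item If $f(a)=0$, then $\alpha_*+\beta(a,j)$ is a relation degree of $\B(V_f)$ for all sufficiently large $j$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) follows from Lemma~\ref{le:res}.

(2) Let $\beta=\beta(a,j)$. For $\gamma<\beta$, the number
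\[\pi(\gamma)=M(\gamma)M(\beta-\gamma)/M(\beta)\]
is the probability that a uniformly chosen word of degree $\beta$ has an initial segment of degree $\gamma$. The two bounds in Proposition~\ref{prop:count}~(1) give
\begin{equation}\label{eq:sum}
r(\beta)\ge\frac{M(\beta)}{|\beta|}\Big(1-\sum_\gamma\frac{|\beta|}{|\gamma|}\pi(\gamma)\Big).
\end{equation}
Here the sum runs over the $\gamma=\beta(b,j-d)$, where $b$ belongs to the finite set of zeros of $f$ with $b\le a$, $0\le d\le j$, and $(b,d)\ne(a,0)$. We show that this sum tends to $0$ as $j\to\infty$.

The letters $x_0$ and $x_\circ$ occur once in $\beta$ and once in $\gamma$. Both must lie in the initial segment, so $\pi(\gamma)\le(|\gamma|/|\beta|)^2$. By \eqref{eq:pell}, the summand belonging to $(b,d)$ is therefore at most
\[\frac{|\gamma|}{|\beta|}\le\frac{(c(a)+2)s_{j-d}}{2s_j}\le(c(a)+2)\,5^{-d}.\]
This bound is summable and independent of $j$. Hence it suffices to treat each pair $(b,d)$ separately. For fixed $(b,d)$ the quotient $|\beta|/|\gamma|$ is bounded by \eqref{eq:pell}, and it remains to prove that $\pi(\gamma)\to0$.

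If $d=0$, then the last letter of the word has an index different from $u,u',v,v'$. Thus $\pi(\gamma)\le c(a)/|\beta|\to0$. Let $d>0$ and $i=j-d$. Fix the $2u_j$ positions occupied by the letters $x_u$ and $x_{u'}$. Among the first $2u_i$ of them exactly $u_i$ must carry $x_u$. Hence
\[\pi(\gamma)\le\binom{u_j}{u_i}^2\Big/\binom{2u_j}{2u_i}.\]
By Stirling's formula this tends to $0$, since $u_i$ and $u_j-u_i$ tend to infinity. Now \eqref{eq:sum} implies that $r(\beta)>0$ for large $j$.
\end{proof}

\begin{cor}\label{cor:dich}
If $f$ has no zero in $\ndN_0^k$, then $\B(V_f)$ is a free algebra. Otherwise $\B(V_f)$ is not quadratic and not finitely presented, and its $\ndN_0^I$-graded Hilbert series is not a quotient of polynomials with non-zero constant terms.
\end{cor}

\begin{proof}
Only the last claim needs an argument. Assume that $f(a)=0$ and that the Hilbert series is such a quotient. By Proposition~\ref{prop:count}~(2), $\sum_\beta r(\beta)t^\beta$ is then a quotient of polynomials whose denominator has non-zero constant term. Set $t_u=t_{u'}=t_v=t_{v'}=t$, and take the coefficient of the monomial in the other variables which belongs to $a$. It follows that $\sum_jr(\beta(a,j))t^{2s_j}$ is rational. By Theorem~\ref{thm:rel} and \eqref{eq:pell}, this series has infinitely many non-zero terms and arbitrarily long gaps. So its coefficients satisfy no linear recurrence, a contradiction.
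\end{proof}

\section{Extensions of left coideal subalgebras}\label{se:ext}

Let $V=V(\bq)$ satisfy \eqref{eq:ass}. We construct a Nichols algebra in which the relations of $\B(V)$ no longer hold, and reappear as extensions of a left coideal subalgebra.

Let $H=\fK G\ot\fK[\xi,\bar\xi]$, where $\xi$ and $\bar\xi$ are primitive. This Hopf algebra is pointed, commutative and cocommutative. Let $X$ be the vector space with basis $(x_i)_{i\in I}$ and $e$. We define
\begin{gather*}
\delta(x_i)=g_i\ot x_i\quad(i\ne *),\qquad \delta(x_*)=g_*\ot x_*+g_*\xi\ot e,\\
\delta(e)=g_*\ot e,\qquad g_i\cdot x_j=q_{ij}x_j,\qquad g_i\cdot e=q_{i*}e .
\end{gather*}
We let $\xi$ fix $x_0$ and annihilate the other basis vectors, and we let $\bar\xi$ act as zero. Action and coaction commute, so $X\in\YD$. It is $\ndN_0^I$-graded with $\deg e=\alpha_*$. The subobject $\fK e$ has the quotient $V$, as a braided vector space.

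Define $\bar X\in\YD$ with basis $(\bar x_i)_{i\in I}$ and $\bar e$ in the same way, with $q_{ij}$ replaced by $q_{ji}^{-1}$ and the roles of $\xi$ and $\bar\xi$ exchanged. This replaces $\kappa$ by $\kappa^{-1}$, so the resonant degrees do not change. Let
\[Y=X\oplus\bar X,\qquad w_i=x_i+\bar x_i,\qquad W=\fK e+\fK\bar e+\sum_{i\in I}\fK w_i .\]
Then $W$ is an $H$-subcomodule of $Y$. Since $\xi$ annihilates $\bar X$ and $\bar\xi$ annihilates $X$, we have $c^2=\id$ on $X\ot\bar X$. Hence in $\B(Y)$ homogeneous elements of $\B(X)$ and $\B(\bar X)$ commute up to non-zero scalars. In particular,
\begin{equation}\label{eq:comm}
\bar x_iu=(g_i\cdot u)\bar x_i,\qquad x_i\bar u=(g_i\cdot\bar u)x_i
\end{equation}
for all $u\in\B(X)$, $\bar u\in\B(\bar X)$ and $i\in I$. For $u\in T(V)$ we write $u(x)$, $u(\bar x)$ and $u(w)$ for the elements of $\B(Y)$ obtained by substituting $x_i$, $\bar x_i$ and $w_i$ for the generators.

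Define linear maps $d_i:\B(Y)\to\B(Y)$ by $(\id\ot p)\Delta(u)=\sum_id_i(u)\ot p(x_i)$, where $p$ is the projection onto $Y/W$. The coaction on $Y/W$ sends $p(x_i)$ to $g_i\ot p(x_i)$. Therefore the $d_i$ satisfy the Leibniz rule \eqref{eq:der}, and
\begin{equation}\label{eq:d}
\widehat W=\bigcap_{i\in I}\ker d_i,\qquad d_i(u(x))=(\partial_iu)(x)\quad\text{for all }u\in T(V).
\end{equation}

\begin{lem}\label{le:span}
Let $P=\{u(x)\mid u\in T(V)\}$. Then $\B(Y)=\langle W\rangle P$.
\end{lem}

\begin{proof}
Let $K=\langle W\rangle\cap\B(X)$. This is an $\ndN_0^I$-graded subalgebra containing $e$. For homogeneous $u\in K$, Equation~\eqref{eq:comm} gives
\[x_iu-(g_i\cdot u)x_i=w_iu-(g_i\cdot u)w_i\in K.\]
Hence $KP$ is stable under left multiplication by $e$ and by all $x_i$, so $KP=\B(X)$. In the same way $\bar K\bar P=\B(\bar X)$, where $\bar K=\langle W\rangle\cap\B(\bar X)$ and $\bar P=\{u(\bar x)\mid u\in T(V)\}$. Thus
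\[\B(Y)=\bar K\bar PKP=\bar KK\bar PP\subseteq\langle W\rangle\bar PP .\]
For a word $u$, the difference $u(w)-u(\bar x)$ is a combination of products $u_1(\bar x)u_2(x)$ with $u_1$ shorter than $u$. By induction on the length we obtain $\bar PP\subseteq\langle W\rangle P$.
\end{proof}

\begin{lem}\label{le:nolift}
Let $m$ be a minimal resonant degree. Then $J(X)_m$ is contained in the ideal of $T(X)$ generated by $e$. The analogous statement holds for $\bar X$.
\end{lem}

\begin{proof}
Let $\epsilon$ be the derivation of $T(X)$ which sends $x_*$ to $e$ and the other basis vectors to $0$. Let $u$ and $v$ be homogeneous of degrees $n$ and $n'$ with $n_*+n'_*\le1$. Then $\delta(u)=g_n\ot u+g_n\xi\ot\epsilon(u)$ and $\xi\cdot u=n_0u$, and similarly for $v$. Hence
\[c^2(u\ot v)=\chi(n,n')\chi(n',n)\big(u\ot v+n'_0\,\epsilon(u)\ot v+n_0\,u\ot\epsilon(v)\big).\]
By Equation~\eqref{eq:S2} and induction on $|n|$ it follows that
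\[S^2=\kappa(n)(\id+n_0\epsilon)\quad\text{on }T(X)_n\quad\text{whenever }n_*\le1,\]
and $\epsilon^2=0$ there. If $n<m$ and $|n|\ge2$, then $\kappa(n)\ne1$, so $T(X)_n$ contains no non-zero primitive element. By induction $J(X)_n=0$ for all $n<m$. Hence every $u\in J(X)_m$ is primitive. Since $\kappa(m)=1$ and $m_0=1$, we get $\epsilon(u)=0$. But $\epsilon$ is injective on the span of the words of degree $m$ which contain $x_*$, and it vanishes on the other words of degree $m$. So $u$ is a combination of words containing $e$.
\end{proof}

\begin{thm}\label{thm:ext}
The left coideal subalgebra $\langle W\rangle$ of $\B(Y)$ is extendable if and only if $V$ has a resonant degree.
\end{thm}

\begin{proof}
Assume first that there is no resonant degree. Then $J(V)=0$ by Lemma~\ref{le:res}. Let $b\in\widehat W$. By Lemma~\ref{le:span} we can write $b=\sum_ub_u\,u(x)$, where $u$ runs over words and $b_u\in\langle W\rangle$. Since $d_i(b_u)=0$, the $d_i$ act on this expression through the $\partial_i$ on the words $u$. Suppose that the maximal length of a word $u$ with $b_u\neq0$ is positive. By Lemma~\ref{le:sep} and \eqref{eq:d}, some combination of composites of the $d_i$ maps $b$ to $b_u$. It also maps $b$ to $0$, a contradiction. Hence $b\in\langle W\rangle$.

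Now let $m$ be a minimal resonant degree. By Proposition~\ref{prop:count}~(1) there is a non-zero $r\in J(V)_m$. By minimality $J(V)$ vanishes in all degrees $n<m$, so $\partial_i(r)=0$ in $T(V)$ for all $i$. Hence $r(x)\in\widehat W$ by \eqref{eq:d}.

Suppose that $r(x)\in\langle W\rangle$. Then there is an element $u\in T(V)_m$ such that $r(x)-u(w)$ lies in the ideal generated by $e$ and $\bar e$. The projections of $Y$ onto $X$ and $\bar X$ induce algebra maps
\[\B(Y)\to\B(X)/(e),\qquad\B(Y)\to\B(\bar X)/(\bar e).\]
By Lemma~\ref{le:nolift}, the degree $m$ part of each target is $T(V)_m$. The first map gives $r=u$ and the second gives $0=u$. This contradicts $r\neq0$. Thus $r(x)\in\widehat W\setminus\langle W\rangle$.
\end{proof}

\section{Products of left coideal subalgebras}\label{se:prod}

In this section $\fK=\ndQ(q)$ and $A=(a_{ij})_{i,j\in I}$ is a symmetric generalized Cartan matrix. Let $\mathfrak g$ be the Kac-Moody algebra of $A$, let $\Delta_+\subseteq\ndN_0^I$ be its set of positive roots, and put $(\alpha_i,\alpha_j)=a_{ij}$. We use that roots have connected support, and that a simple reflection permutes the positive roots other than its own simple root \cite{K}.

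Let $Y_A$ be the Yetter-Drinfeld module over $\fK G$ with basis $x_i,\bar x_i$, $i\in I$, where $x_i$ and $\bar x_i$ have degree $g_i$ and
\[g_i\cdot x_j=q^{a_{ij}}x_j,\qquad g_i\cdot\bar x_j=q^{-a_{ij}}\bar x_j .\]
The $x_i$ and the $\bar x_i$ generate two copies of the algebra $\mathbf f=U_q^+(\mathfrak g)$, which is defined by the quantum Serre relations \cite[Theorem~33.1.3]{L}. The Nichols algebra $\B(Y_A)$ is their braided tensor product, with $\bar x_ix_j=q^{a_{ij}}x_j\bar x_i$. We identify $\mathbf f$ with the first copy. For $\zeta\in(\fK^\times)^I$ let
\[W_\zeta=\sum_{i\in I}\fK(x_i+\zeta_i\bar x_i),\]
and write $W_1$ if all $\zeta_i$ are $1$. These are $\fK G$-subcomodules, and $Y_A=W_\zeta\oplus W_1$ if $\zeta_i\ne1$ for all $i$. The comultiplication of $\mathbf f$ identifies $\mathbf f$ with $\langle W_1\rangle$.

We use the following consequence of the Shapovalov determinant formula \cite[Section~4.1]{J}, which is the quantum version of the theorem of Kac and Kazhdan \cite{KK}. Let $\Lambda\in(\fK^\times)^I$, and consider the Verma module of $U_q(\mathfrak g)$ on whose generator $K_i$ acts by $\Lambda_i$. It is simple if and only if $\Lambda^{2\beta}\ne q^{n(\beta,\beta)-2|\beta|}$ for all $\beta\in\Delta_+$ and $n\ge1$.

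\begin{prop}\label{prop:prod}
Let $\zeta_i=\Lambda_i^{-2}$ for all $i$. The multiplication map $\langle W_\zeta\rangle\ot\langle W_1\rangle\to\B(Y_A)$ is surjective if and only if
\[\zeta^\beta q^{n(\beta,\beta)-2|\beta|}\ne1\quad\text{for all }\beta\in\Delta_+,\ n\ge1.\]
\end{prop}

\begin{proof}
Let $B=\B(Y_A)$. The multiplication map $\mathbf f\ot\langle W_1\rangle\to B$ is surjective by the induction at the end of the proof of Lemma~\ref{le:span}. It is bijective by comparing dimensions in each degree. Hence $B/BW_1\cong\mathbf f$. For $w\in\mathbf f$ we have
\[\bar x_iw=(g_i\cdot w)\bar x_i\equiv-(g_i\cdot w)x_i\pmod{BW_1}.\]
So $x_i+\zeta_i\bar x_i$ acts on $B/BW_1\cong\mathbf f$ by the operator $D_i$ given by the formula in \eqref{eq:D}. By the graded Nakayama lemma, $\langle W_\zeta\rangle\langle W_1\rangle=B$ if and only if the $D_i$ generate $\mathbf f$ from $1$.

Let $\partial'_j$ be the skew derivation of $\mathbf f$ with $\partial'_j(x_i)=\delta_{ij}$ and $\partial'_j(uv)=\partial'_j(u)v+(g_j\cdot u)\partial'_j(v)$. The common kernel of the $\partial'_j$ is $\fK1$. Put $K_i(w)=\Lambda_i\,g_i^{-1}\cdot w$. A direct calculation gives
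\[\partial'_jD_i-q^{a_{ij}}D_i\partial'_j=\delta_{ij}(\id-K_i^{-2}).\]
Hence $E_i=(q-q^{-1})^{-1}K_i\partial'_i$, $F_i=D_i$ and $K_i$ satisfy the commutation relations of $U_q(\mathfrak g)$. The submodule generated by $1$ is a highest weight module without singular vectors of positive degree. So it is the simple module of highest weight $\Lambda$. It equals $\mathbf f$ if and only if the Verma module is simple.
\end{proof}

We now choose $A$. For $k\ge1$ let $A_k$ have the index set consisting of $o,o'$ and $i,i'$ for $1\le i\le k$. Its non-zero entries off the diagonal are, up to symmetry,
\[a_{oo'}=-3,\qquad a_{oi}=-1,\qquad a_{ii'}=-2\qquad(1\le i\le k).\]
We write $\beta=m\alpha_o+m'\alpha_{o'}+\sum_i(u_i\alpha_i+v_i\alpha_{i'})$ and put $z_i=u_i-v_i$. If $m=m'$, then
\begin{equation}\label{eq:norm}
-\tfrac12(\beta,\beta)=m^2+\sum_{i=1}^k(mu_i-z_i^2).
\end{equation}

\begin{lem}\label{le:orbit}
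\begin{enumerate}
\item If $\beta\in\Delta_+$ and $m\ge1$, then $z_i^2\le mu_i$ for all $i$.
\item For every $z\in\ndZ^k$ there is a root $\beta\in\Delta_+$ with $m=m'=1$, $u_i=z_i^2$ and $u_i-v_i=z_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(\beta,\alpha_i)=2z_i-m$ and $(\beta,\alpha_{i'})=-2z_i$. The reflections $s_i$ and $s_{i'}$ change only $u_i$ and $v_i$. They send $z_i$ to $m-z_i$ and to $-z_i$, respectively, and they preserve $mu_i-z_i^2$.

(1) Since $m\ge1$, the orbit of $\beta$ under $s_i$ and $s_{i'}$ consists of positive roots. We may assume that $|\beta|$ is minimal in this orbit. Then $0\le2z_i\le m$, and $z_i\le u_i$ because $v_i\ge0$. Hence $z_i^2\le mu_i$.

(2) The maps $z\mapsto1-z$ and $z\mapsto-z$ generate a transitive group on $\ndZ$. So the required vector lies in the Weyl group orbit of the root $\alpha_o+\alpha_{o'}$.
\end{proof}

Let $f$ be an integer polynomial. We introduce variables for its monomials and for sums of two variables, and use $2ab=(a+b)^2-a^2-b^2$. In this way the solvability of $f=0$ in $\ndZ$ becomes the solvability of a system of integer linear equations in $1$, $z_i$ and $z_i^2$, where $1\le i\le k$. The number $k$ depends only on the degree of $f$ and on its number of variables. After doubling the variables we may assume that for each $i$ the system contains an equation $z_i^2=z_j^2$ with $j\ne i$.

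Replace $1$, $z_i$ and $z_i^2$ by $m$, $u_i-v_i$ and $u_i$, and add the equation $m=m'$. We obtain integer linear forms $\ell_1,\dots,\ell_h$ on the root lattice of $A_k$. Let $p_1,\dots,p_h$ be distinct primes, and define $\zeta_f$ by
\[\zeta_f^{\,\beta}=q^{2|\beta|+2m}\prod_{l=1}^hp_l^{2\ell_l(\beta)}\quad\text{for all }\beta.\]
Every entry of $\zeta_f$ is a square and is different from $1$.

\begin{thm}\label{thm:prod}
The multiplication map $\langle W_{\zeta_f}\rangle\ot\langle W_1\rangle\to\B(Y_{A_k})$ is surjective if and only if $f$ has no integer zero.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:prod}, the map fails to be surjective if and only if there are $\beta\in\Delta_+$ and $n\ge1$ such that
\begin{equation}\label{eq:KK}
\ell_1(\beta)=\dots=\ell_h(\beta)=0,\qquad n(\beta,\beta)=-2m.
\end{equation}
A solution of the system gives such a pair with $n=1$ by Lemma~\ref{le:orbit}~(2) and Equation~\eqref{eq:norm}.

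Conversely, assume \eqref{eq:KK}. Then $m=m'$. Suppose that $m=0$. Since the support of $\beta$ is connected, it is contained in a pair $\{i,i'\}$. From $(\beta,\beta)=0$ we get $u_i=v_i>0$. This contradicts the equation $u_i=u_j$, since $u_j=0$ for $j\ne i$. Hence $m\ge1$, and Equation~\eqref{eq:norm} gives
\[m=n\Big(m^2+\sum_{i=1}^k(mu_i-z_i^2)\Big).\]
All terms of the sum are non-negative by Lemma~\ref{le:orbit}~(1). Thus $m=n=1$ and $u_i=z_i^2$ for all $i$. So $(z_1,\dots,z_k)$ solves the system.
\end{proof}

\section{Undecidability}\label{se:main}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{D,M}. It says that for every recursively enumerable set $\Sigma\subseteq\ndN_0$ there is a polynomial $f\in\ndZ[z_1,\dots,z_k]$ such that $\Sigma$ is the set of first coordinates of the zeros of $f$ in $\ndN_0^k$. By the four square theorem the variables $z_2,\dots,z_k$ may also be taken to range over $\ndZ$, for a different $f$.

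\begin{thm}\label{thm:main}
\begin{enumerate}
\item For every recursively enumerable set $\Sigma\subseteq\ndN_0$ there is a matrix $\bq$ with positive rational entries such that
\[\Sigma=\{m_1\mid m\text{ is a relation degree of }\B(V(\bq))\}.\]
\item There is an integer $\theta$ such that, for $\theta\times\theta$ matrices $\bq$ with positive rational entries, each of the following properties of $\B(V(\bq))$ is undecidable: being free, being quadratic, being finitely presented, and having a rational $\ndN_0^\theta$-graded Hilbert series.
\item For the same $\theta$ let $H=\ndQ[\ndZ^\theta]\ot\ndQ[\xi,\bar\xi]$. No algorithm decides, given $Y\in\YD$ of dimension $2\theta+2$ and a subcomodule $W\subseteq Y$, whether the left coideal subalgebra $\langle W\rangle$ of $\B(Y)$ is extendable.
\item There is a symmetric generalized Cartan matrix $A$ such that no algorithm decides, given subcomodules $W,W'\subseteq Y_A$ with $Y_A=W\oplus W'$, whether $\langle W\rangle\langle W'\rangle=\B(Y_A)$.
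\end{enumerate}
\end{thm}

\begin{proof}
(1) is Theorem~\ref{thm:rel} for a polynomial $f$ representing $\Sigma$.

For the other claims let $\Sigma$ be recursively enumerable but not recursive, and let $f$ represent it. For $n\in\ndN_0$ let $f_n=f^2+(z_1-n)^2$. Then $f_n$ has a zero if and only if $n\in\Sigma$. The degree of $f_n$ and its number of variables do not depend on $n$. Hence $\theta=\dim V_{f_n}$ does not depend on $n$, and $\bq_{f_n}$ can be computed from $n$. Now (2) follows from Corollary~\ref{cor:dich}, and (3) follows from Theorem~\ref{thm:ext} applied to $V_{f_n}$. For (4) take a polynomial representing $\Sigma$ over $\ndZ$ and apply Theorem~\ref{thm:prod} to the corresponding $f_n$. The matrix $A_k$ does not depend on $n$.
\end{proof}

\begin{rema}\label{rema:limits}
The proofs use multiplicatively independent parameters, so they say nothing about Yetter-Drinfeld modules over finite groups, such as those of the Fomin-Kirillov algebras. In (3) the Hopf algebra is not a group algebra, and we do not know whether the problem is undecidable over group algebras. Statement (4) does not imply (3), since surjectivity enters \cite[Corollary~2.13]{HSch} only as a sufficient condition for non-extendability. Finite-dimensionality is decidable for diagonal type by the classification in \cite{H}, and we leave its decidability for arbitrary braidings open.
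\end{rema}

\begin{cor}\label{cor:bound}
In the setting of Theorem~\ref{thm:main}~(2), no computable function of $\bq$ bounds the lowest degree of a relation of those $\B(V(\bq))$ which are not free. In the setting of Theorem~\ref{thm:main}~(3), no computable function of $Y$ and $W$ bounds the lowest degree of an extension of those $\langle W\rangle$ which are extendable.
\end{cor}

\begin{proof}
The homogeneous components of $J(V(\bq))$, $\langle W\rangle$ and $\widehat W$ can be computed by linear algebra over $\ndQ$. A computable bound would therefore give a decision procedure.
\end{proof}

The construction in Section~\ref{se:prod} also applies to Lie algebras.

\begin{cor}
There is a symmetric Kac-Moody algebra for which no algorithm decides whether the Verma module with a given highest weight, with algebraic coordinates, is simple.
\end{cor}

\begin{proof}
Take the matrix $A_k$ and the forms $\ell_l$ belonging to $f_n$ in the proof of Theorem~\ref{thm:main}~(4). Choose $\lambda$ such that $(\lambda+\rho,\beta)=-m+\sum_l\sqrt{p_l}\,\ell_l(\beta)$ for all $\beta$ in the root lattice. By \cite{KK}, the Verma module of highest weight $\lambda$ fails to be simple if and only if $2(\lambda+\rho,\beta)$ is a positive integer multiple of $(\beta,\beta)$ for some $\beta\in\Delta_+$. Since $1,\sqrt{p_1},\dots,\sqrt{p_h}$ are linearly independent over $\ndQ$, this is condition \eqref{eq:KK}. By the proof of Theorem~\ref{thm:prod}, it can be satisfied if and only if $n\in\Sigma$.
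\end{proof}

\end{document}
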